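\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of tightness for cover times]
{A short proof of tightness for the cover time of the sphere and of every compact surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CC_\ep$ be the time Brownian motion needs to pass within distance $\ep$ of every point of a compact surface of area $A$. We give a short proof that
\[
\sqrt{\CC_\ep}-\sqrt{\frac{2A}{\pi}}\Big(\log\ep^{-1}-\frac14\log\log\ep^{-1}\Big)
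\]
is tight. For the round sphere this is a theorem of Belius, Rosen and Zeitouni. Jensen's inequality replaces their continuity estimates, and Knight's theorem replaces their decoupling of excursions.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be Brownian motion, with generator $\frac12\Delta_M$ and a fixed starting point, on a smooth closed connected Riemannian surface $M$ of area $A_M$. The $\ep$-cover time of a set $S\subseteq M$ is
\[
\CC_\ep(S)=\inf\{t:\ \operatorname{dist}(x,X[0,t])\le\ep\ \text{ for all }x\in S\}.
\]
Put
\begin{equation}\label{meps}
\gamma=\sqrt{A_M/2\pi},\qquad
m_\ep=2\gamma\Big(\log\ep^{-1}-\frac14\log\log\ep^{-1}\Big).
\end{equation}
Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} showed that $\sqrt{\CC_\ep(M)}/m_\ep\to1$. For the flat torus, Belius and Kistler \cite{BK} identified the second term of $m_\ep$. For the unit sphere $\mathbf S^2$, Belius, Rosen and Zeitouni \cite{BRZ} proved that the remaining error is tight.

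\subsection{Tightness of cover time}
The purpose of this paper is to give a simple proof of the last result. The proof uses no symmetry of $M$, so we state it for all surfaces.

\begin{theorem}\label{thm-tight}
If $S\subseteq M$ has nonempty interior, then
\[
\lim_{K\to\infty}\limsup_{\ep\to0}\Pb\Big(\big|\sqrt{\CC_\ep(S)}-m_\ep\big|>K\Big)=0 .
\]
\end{theorem}

Taking $M=\mathbf S^2$, for which $\gamma=\sqrt2$, and letting $S$ be the whole sphere or a ball, we obtain both assertions of \cite[Theorem 1.1]{BRZ}. The extension to other surfaces is posed as a problem in \cite[Section 1.4]{BRZ}. The same argument gives the right tail estimates of \cite[Theorem 1.2]{BRZ}.

\begin{theorem}\label{thm-tail}
If $S\subseteq M$ has nonempty interior, there is $C<\infty$ such that for all $\zeta\ge0$,
\begin{align}
\limsup_{\ep\to0}\Pb\big(\sqrt{\CC_\ep(S)}\ge m_\ep+\zeta\big)&\le Ce^{-2\zeta/\gamma+C\sqrt\zeta},\label{tail-up}\\
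\liminf_{\ep\to0}\Pb\big(\sqrt{\CC_\ep(S)}\ge m_\ep+\zeta\big)&\ge C^{-1}e^{-2\zeta/\gamma-C\sqrt\zeta}.\label{tail-low}
\end{align}
\end{theorem}

No result on cover times, branching processes or Gaussian fields is used. We rely on textbook stochastic calculus \cite{RY}, on isothermal coordinates, and on the solvability of Poisson's equation on $M$. The barrier estimate we need is proved in the appendix.

\subsection{Methods and limitations}
To a point $x$ we attach its \emph{profile}: the square root of the local time of $X$ on the circle of radius $e^{-u}$ about $x$, viewed as a function of the level $u$. At an inverse local time the profile is a Bessel process of dimension $0$, and a small disc about $x$ is unvisited when the profile has died out. As in \cite{BK,BRZ}, the upper bound comes from the first level at which some profile falls below a barrier, and the lower bound from a truncated second moment. Most of the work in \cite{BRZ} goes into comparing profiles with different centers. Two observations remove this work.

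The first concerns the upper bound, where all centers must be controlled at once. We impose the barrier only on a weighted average, over one unit of levels, of the local times about $x$. The weight is a convolution of two radial densities, so the same quantity is also an average over \emph{centers} near $x$. If it is too small at a single $x$, Jensen's inequality makes an integral over centers large, and the mean of that integral involves one center at a time. This replaces the chaining and continuity estimates of \cite[Sections 3.3, 5 and 6]{BRZ}. We then know only that each profile reaches the barrier somewhere in each unit interval of levels, but this changes the ballot estimate by no more than a constant.

The second concerns the lower bound. By Knight's theorem, the radial motions of $X$ in disjoint discs and annuli, each run on its own clock, are exactly independent. For two nearby points we apply this to \emph{three} regions: a disc about each point and an annulus surrounding both. This discards what happens in the two levels between the annulus and the discs. To limit the loss, we ask that a good profile have no steep steps, which is a condition on one Bessel process. At level $k$ the loss is then $\exp(Ck^{1/16})$, whereas a curved barrier gains $\exp(-k^{1/8})$. One computation covers all distances, and angles never appear. This replaces the Wasserstein coupling and the Poisson kernel estimates of \cite[Sections 4.5 and 9]{BRZ}.

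Both devices lose constants, and we allow polynomial losses in the initial height. In particular we do not recover the sharp linear prefactor in the tail of excursion counts \cite[Theorem 1.4]{BRZ}, which is not needed for the theorems above.

\subsection{Background}
The scheme of barriers, first crossings and truncated moments is due to Bramson \cite{Br}, and was brought to two dimensional cover times in \cite{DPRZ,BK,BRZ}. Independence for two disjoint discs is \cite[Lemma 5.3]{BK}. It is used in \cite{BRZ} for distant pairs, together with a small top radius, to make the probability in the lower bound close to one, and we do the same. Jego \cite{J1,J2} uses the Bessel description of circle local times to study thick points. The passage from Bessel to Brownian barrier estimates by Girsanov's theorem is taken from \cite{BRZ19}. Three dimensional Bessel processes serve a purpose similar to ours in \cite{Ro}, and splitting a path at its minimum is a standard device for ballot estimates.

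Dembo, Rosen and Zeitouni \cite{DRZ} recently proved a limit law, and hence tightness, on the flat torus. Their proof refines the continuity and decoupling estimates of \cite{BRZ}, and they note that the geometry of the torus is essential only for two of its steps. For random walk, Louidor and Saglietti \cite{LS} proved tightness in wired planar domains, and a preprint of Zhou \cite{Z} gives a limit law on the discrete torus. These two works rest on the extreme value theory of the Gaussian free field.

\subsection{Open problems}
Convergence in law, conjectured in \cite{BRZ} for every $M$, appears to remain open even for $\mathbf S^2$. It would be interesting to know whether the two observations above can shorten parts of the proof for the torus.

\subsection{Structure of the paper}
Section \ref{sec-notation} sets up the local times and states the tools. The upper and lower bounds are proved in Sections \ref{sec-upper} and \ref{sec-lower}, which are independent of each other. Section \ref{sec-time} compares local time with real time, and Section \ref{sec-barrier} proves the barrier estimate.

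\subsection{Index of notation}
\[
\begin{array}{ll@{\qquad\qquad}ll}
\gamma,\ m_\ep & \eqref{meps} & \Lambda^k_t(x) & \eqref{Lambda}\\
\ell^x_t(u) & \eqref{occ} & f_n,\ \BB,\ \Psi_b & \text{Section \ref{sub-bessel}}\\
Y^{x,k}_t,\ \PP(x,k),\ \tau_{x,k} & \eqref{profile} & \alpha_k,\ U_k,\ G_k & \eqref{alpha},\ \eqref{Gk}\\
\xi^D & \text{Lemma \ref{lem-indep}} & \lambda,\ \bar k,\ F_L & \eqref{lbpar}
\end{array}
\]

\section{Isothermal coordinates and circle local times}\label{sec-notation}

\subsection{Notation}
The constants $c,C>0$ may vary between occurrences. They are absolute unless we say otherwise. We write $B(x,r)$ for an open Euclidean disc.

Every point of $M$ has arbitrarily small neighborhoods that can be identified with $B(0,6)$, the point going to $0$, so that the metric is $|dw|^2/\kappa(w)$ with $\kappa$ smooth and bounded away from $0$ and $\infty$. Fix such a chart. In it, $X$ is a planar Brownian motion run at speed $\kappa(X)$. Let $\mu_t(E)=\int_0^t\one_E(X_s)\kappa(X_s)\,ds$.

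For $|x|\le3$ with $x\ne X_0$, let $R^x_t=\log^+(1/|X_t-x|)$, with $R^x_t=0$ when $X_t$ is outside the chart. Since the logarithm is harmonic and points are polar, $R^x$ is a continuous local martingale plus an increasing process that grows only when $R^x=0$. Its local times $\ell^x_t(u)$ are continuous in $(t,u)\in[0,\infty)^2$ and nondecreasing in $t$. For Borel $\Phi\ge0$ the occupation formula reads
\begin{equation}\label{occ}
\int_0^\infty\Phi(u)\,\ell^x_t(u)\,du=\int_{B(x,1)}\frac{\Phi(-\log|w-x|)}{|w-x|^2}\,\mu_t(dw).
\end{equation}
These facts hold almost surely for each fixed $x$ \cite[Chapter VI]{RY}. We define $\ell^x_t(u)$ as the lower right derivative of the measure in \eqref{occ}, which makes it jointly measurable. No other regularity in $x$ is needed.

Let $k\ge0$ and suppose that $X_0\notin B(x,e^{-k})$. Define
\begin{equation}\label{profile}
\begin{gathered}
Y^{x,k}_t(u)=\sqrt{\ell^x_t(k+u)}\quad(u\ge0),\qquad
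\tau_{x,k}(a)=\inf\{t:\ell^x_t(k)>a^2\},\\
\PP(x,k)=\big\{Y^{x,k}_t:\ t\ge0,\ X_t\notin B(x,e^{-k})\big\}.
\end{gathered}
\end{equation}
Thus $\PP(x,k)$ consists of all the profiles of the disc seen while $X$ is outside it. It contains the profile at each time $\tau_{x,k}(a)$.

\subsection{Decoupling}
The \emph{ring} about $x$ with levels $0\le p<q\le\infty$ is the set $D=\{w:p<-\log|w-x|<q\}$. It is an annulus or a punctured disc. Put $N^D_t=\int_0^t\one_D(X_s)\,dR^x_s$.

\begin{lemma}\label{lem-indep}
There is a Brownian motion $\xi^D$, reflected in $[p,q]$, such that $(R^x_t\vee p)\wedge q=\xi^D(\langle N^D\rangle_t)$. Its occupation density at time $\langle N^D\rangle_t$ is the restriction of $\ell^x_t$ to $[p,q]$. For pairwise disjoint rings, with arbitrary centers, the processes $\xi^D$ are independent.
\end{lemma}

\begin{proof}
$N^D$ is a continuous local martingale, and $\langle N^D\rangle_\infty=\infty$ by recurrence. Hence $N^D=\beta^D(\langle N^D\rangle)$ for a Brownian motion $\beta^D$. By Tanaka's formula,
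\[
(R^x_t\vee p)\wedge q=(R^x_0\vee p)\wedge q+N^D_t+\tfrac12\ell^x_t(p)-\tfrac12\ell^x_t(q),
\]
where the last term is absent if $q=\infty$. This is Skorokhod's equation for reflection in $[p,q]$. By uniqueness of its solution, we may take for $\xi^D$ the reflection of $(R^x_0\vee p)\wedge q+\beta^D$. The second claim follows by changing time in the occupation formula.

Knight's theorem \cite[Theorem V.1.9]{RY} says that continuous local martingales with infinite brackets and vanishing mutual brackets are time changes of independent Brownian motions. For disjoint rings, $\langle N^D,N^{D'}\rangle=0$ because $\one_D\one_{D'}=0$. So the $\beta^D$ are independent, and therefore so are the $\xi^D$.
\end{proof}

Let $D$ be the ring about $x$ with levels $k<q$. The restriction of $Y^{x,k}_{\tau_{x,k}(a)}$ to $[0,q-k]$ is a function of $\xi^D$: stop $\xi^D$ when its occupation density at $k$ exceeds $a^2$. If $q=\infty$, the whole set $\PP(x,k)$ is a function of $\xi^D$, since its elements correspond to the times at which $\xi^D=k$.

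\subsection{Averaged local times}
For an integer $k\ge0$, let $\varphi_k$ and $\chi_k$ be the uniform probability densities on $\{\frac12e^{-k}\le|w|\le\frac34e^{-k}\}$ and on $B(0,\frac1{10}e^{-k})$. Set
\begin{equation}\label{Lambda}
\Lambda^k_t(x)=2\pi\,(\mu_t*\varphi_k*\chi_k)(x),\qquad |x|\le2 .
\end{equation}
This is continuous in $x$ and nondecreasing in $t$. If it is positive, then $X[0,t]$ meets $B(x,e^{-k})$.

\begin{lemma}\label{lem-avg}
\textup{(a)} For each $x\neq X_0$, almost surely, for all $t$,
\[
\min_{[k,k+1]}\ell^x_t\le\Lambda^k_t(x)\le\max_{[k,k+1]}\ell^x_t .
\]
\textup{(b)} Almost surely, for all $t$, all $|x|\le2$ and all convex $\Phi\ge0$,
\[
\Phi(\Lambda^k_t(x))\le Ce^{2k}\int_{B(x,e^{-k})}\int_k^{k+1}\Phi(\ell^y_t(u))\,du\,dy .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a radial probability density supported in $\{e^{-k-1}\le|w|\le e^{-k}\}$. By \eqref{occ},
\[
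2\pi(\mu_t*\phi)(y)=\int_k^{k+1}\ell^y_t(u)\,2\pi e^{-2u}\phi(e^{-u})\,du ,
\]
and the weight on the right has integral one. Taking $\phi=\varphi_k*\chi_k$ and $y=x$ gives (a).

Now take $\phi=\varphi_k$. By Fubini's theorem, almost surely the identity holds for almost every $y$ and all $t$. Integrating it against $\chi_k(x-y)\,dy$ shows that $\Lambda^k_t(x)$ is an average of $\ell^y_t(u)$ over $B(x,e^{-k})\times[k,k+1]$, with respect to a probability density bounded by $Ce^{2k}$. Jensen's inequality gives (b).
\end{proof}

The next lemma is proved in Section \ref{sec-time}.

\begin{lemma}\label{lem-time}
There are $c_k,C_k>0$, depending only on $k$, $M$ and the chart, such that for every starting point, $t\ge1$ and $s\ge0$,
\[
\Pb\Big(\sup_{|x|\le2}\big|\sqrt{\Lambda^k_t(x)}-\sqrt t/\gamma\big|>s\Big)\le C_ke^{-c_ks^2}.
\]
\end{lemma}

\subsection{The law of one profile}\label{sub-bessel}
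By Lemma \ref{lem-indep} and the second Ray--Knight theorem \cite[Theorem XI.2.3]{RY}, $Y^{x,k}_{\tau_{x,k}(a)}$ is a Bessel process of dimension $0$ started at $a$. That is, it solves $dY=d\beta-du/(2Y)$ and is absorbed at $0$. Denote its law and expectation by $P_a$ and $E_a$. For $u,r>0$ one has \cite[Section XI.1]{RY}
\begin{equation}\label{laplace}
E_a\,e^{-Y(u)^2/(2r)}=e^{-a^2/(2(u+r))},\qquad P_a(Y(u)=0)=e^{-a^2/(2u)}.
\end{equation}

Let $\lambda$ be an affine function of slope $-\rho$, and put $V=Y-\lambda$ and $v=a-\lambda(0)$. Let $W_v$ denote probability and expectation when $V$ is a standard Brownian motion started at $v$. Girsanov's theorem and It\^o's formula for $\log Y$ give, for a bounded stopping time $\theta$ and a functional $\Phi\ge0$ of the path up to $\theta$,
\begin{equation}\label{girs}
E_a[\Phi;\,Y(\theta)>0]=W_v\Big[\Phi\,\sqrt{\frac a{Y(\theta)}}\;
e^{\rho(V(\theta)-v)-\frac12\rho^2\theta-\frac38\int_0^\theta Y^{-2}};\ \min_{[0,\theta]}Y>0\Big].
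\end{equation}
Brownian motion from $p$, killed at $0$, has density $(2\pi t)^{-1/2}e^{-(p-y)^2/(2t)}(1-e^{-2py/t})$ at time $t$. Hence
\begin{align}
W_p\big(V\ge0\text{ on }[0,t],\ V(t)\le q\big)&\le C(1+p)(1+q)^2(1+t)^{-3/2},&&p,q,t\ge0,\label{ballot-up}\\
W_p\big(V\ge0\text{ on }[0,t],\ V(t)\le 1\big)&\ge c\,p\,t^{-3/2},&&1\le p\le\sqrt t.\label{ballot-low}
\end{align}

One barrier estimate serves both halves of the proof. Let $n\ge1$ be an integer, $\rho\in[1,2]$, $b\ge32$ and $h\ge0$. Put $f_n(j)=\log(1+j\wedge(n-j))$. Let $\BB(n,\rho,b,h)$ be the set of continuous functions $Y$ for which $V(u)=Y(u)-b-\rho(n-u)$ satisfies
\begin{equation}\label{barrier}
\max_{[0,1]}V\ge h,\qquad \max_{[j,j+1]}V\ge-f_n(j)\quad\text{for }j=1,\dots,n .
\end{equation}
Let $\Psi_b(\ell)=\exp(2(b^2-\ell)/b)$. This function is convex and decreasing, and it is at least $1$ on $[0,b^2]$.

\begin{proposition}\label{prop-barrier}
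Suppose that $X_0\notin B(x,e^{-k})$. For $\BB=\BB(n,\rho,b,h)$ and $u\in[n+1,n+2]$,
\[
\Eb\sup_{Y\in\PP(x,k)\cap\BB}\Psi_b\big(Y(u)^2\big)
\le C\sqrt{1+\frac nb}\;\frac{e^{-\rho^2n/2}}{n^{3/2}}\,(1+h)^3\,e^{-\rho h+4h/(n+b)} .
\]
\end{proposition}

Here the supremum of the empty set is $0$. The proof is in Section \ref{sec-barrier}.

\section{The upper bound}\label{sec-upper}
Fix an integer $L\ge2$ and $0\le z\le\sqrt L$. For $0\le k\le L$ let
\begin{equation}\label{alpha}
\alpha_k=32+2(L-k)-\tfrac12\log(1+L-k),\qquad U_k=B(0,1+e^{-k}).
\end{equation}
Both decrease with $k$, and $B(x,e^{-k-1})\subset U_k$ for $x\in U_{k+1}$. Given a finite random time $\sigma$, define
\begin{equation}\label{Gk}
G_0=\{\Lambda^0_\sigma\ge(\alpha_0+z)^2\text{ on }U_0\},\qquad
G_k=\{\Lambda^k_\sigma\ge\alpha_k^2\text{ on }U_k\},\quad1\le k\le L .
\end{equation}
On $G_L$, the path $X[0,\sigma]$ meets $B(x,e^{-L})$ for every $x\in B(0,1)$.

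\begin{proposition}\label{prop-upper}
If $X_0$ and $X_\sigma$ lie outside $B(0,3)$, then
\[
\Pb(G_0\cap G_1\cap G_L^c)\le C(1+z)^3e^{-2z}.
\]
\end{proposition}

\subsection{The first crossing}
\begin{proof}[Proof of Proposition \ref{prop-upper}]
For $1\le n<L$ let $\mathcal E_n=G_0\cap\dots\cap G_n\cap G_{n+1}^c$. It suffices to prove the summable bound
\begin{equation}\label{En}
\Pb(\mathcal E_n)\le C(1+z)^3e^{-2z}\Big(\frac1n+\frac1{L+1-n}\Big)^{3/2}.
\end{equation}
Let $\lambda(u)=b+\rho(n-u)$ be the chord from $(0,\alpha_0)$ to $(n,\alpha_n)$. Thus
\[
b=\alpha_n,\qquad\rho=2-\frac{\log T}{2n},\qquad\text{where}\quad T=\frac{L+1}{L+1-n}\le1+n .
\]
In particular $\rho\in[\frac32,2]$. With $g(j)=\log(1+L-j)$, we have for $0\le j\le n$
\[
2(\lambda(j)-\alpha_j)=g(j)-\Big(1-\frac jn\Big)g(0)-\frac jn\,g(n).
\]
As $g$ decreases, the right side is at most $g(j)-g(n)\le\log(1+n-j)$. It is also at most $\frac jn\log T\le\frac jn\log(1+n)\le\log(1+j)$. So $\alpha_j\ge\lambda(j)-f_n(j)$. Since $\lambda$ decreases, Lemma \ref{lem-avg}(a) now shows that for each $y\in U_n$, almost surely on $\mathcal E_n$,
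\[
Y^{y,0}_\sigma\in\PP(y,0)\cap\BB(n,\rho,b,z).
\]

On $\mathcal E_n$ there is also a point $x\in U_{n+1}$ with $\Lambda^{n+1}_\sigma(x)\le b^2$. Lemma \ref{lem-avg}(b), with $\Phi=\Psi_b$, gives
\[
\one_{\mathcal E_n}\le Ce^{2n}\int_{U_n}\int_{n+1}^{n+2}\one_{\mathcal E_n}\Psi_b\big(Y^{y,0}_\sigma(u)^2\big)\,du\,dy .
\]
Take expectations and apply Proposition \ref{prop-barrier} for each fixed $(y,u)$. This yields
\[
\Pb(\mathcal E_n)\le C\sqrt{1+\frac nb}\;\frac{e^{2n-\rho^2n/2}}{n^{3/2}}\,(1+z)^3e^{-\rho z+4z/(n+b)} .
\]
From $\rho^2/2\ge2\rho-2$ we get $e^{2n-\rho^2n/2}\le T$. From $b\ge L+1-n$ we get $1+n/b\le T$ and $z/(n+b)\le1$. Finally, $\log T$ is convex in $n$ and vanishes at $n=0$, so $(2-\rho)z\le z\log(L+1)/(2L)\le C$. Therefore $\Pb(\mathcal E_n)\le C(1+z)^3e^{-2z}(T/n)^{3/2}$, which is \eqref{En}.
\end{proof}

\subsection{From local times to cover time}
\begin{proof}[Proof of \eqref{tail-up}]
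Here constants may depend on $M$ and the charts. The discs $B(0,1)$ of finitely many charts cover $M$, so it suffices to treat $S=B(0,1)$ in one chart. Fix $z,s\ge0$. Choose $L=\log\ep^{-1}+O(1)$ so that $B(x,e^{-L})$ lies within Riemannian distance $\ep$ of $x$ for all $x\in S$. Define $t$ by
\[
\sqrt t=\gamma(\alpha_0+z+s)=m_\ep+\gamma(z+s)+O(1).
\]
Restart $X$ at the first time $\sigma_0$ at which it is outside $B(0,3)$. For the restarted process, let $\sigma$ be the first time after $t$ at which it is outside $B(0,3)$. Lemma \ref{lem-time}, for $k=0$ and $k=1$, gives $\Pb(G_0\cap G_1)\ge1-Ce^{-cs^2}$. On $G_L$ we have $\CC_\ep(S)\le\sigma_0+\sigma$. The exit times $\sigma_0$ and $\sigma-t$ have bounded means, so $\sqrt{\sigma_0+\sigma}-\sqrt t\to0$ in probability as $\ep\to0$. By Proposition \ref{prop-upper},
\[
\limsup_{\ep\to0}\Pb\big(\sqrt{\CC_\ep(S)}\ge m_\ep+\gamma(z+s)+C\big)\le C(1+z)^3e^{-2z}+Ce^{-cs^2}.
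\]
For large $\zeta$, take $s=\sqrt{2z/c}$ and $z=\zeta/\gamma-C'\sqrt\zeta$ with $C'$ large. For bounded $\zeta$, enlarge the constant in \eqref{tail-up}.
\end{proof}

\section{The lower bound}\label{sec-lower}
Choose the chart so that $B(0,6)\subset S\setminus\{X_0\}$. Fix an integer $i\ge0$, which will be the top level, a large integer $L$, and $1\le z\le\sqrt L$. In this section $\rho=2-(\log L)/(2L)$.

\begin{proposition}\label{prop-lower}
There is an absolute constant $C$ such that, with probability at least $(1+Cz^5e^{2z-2i})^{-1}$, there exist $x\in B(0,1)$ and a time $\tau$ for which
\[
X[0,\tau]\cap B(x,e^{-i-L-1})=\emptyset\qquad\text{and}\qquad\sqrt{\Lambda^i_\tau(x)}>\rho L+z-C .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-tight} and of \eqref{tail-low}, assuming Proposition \ref{prop-lower}]
Choose $L=\log\ep^{-1}-i+O(1)$ so that $B(x,e^{-i-L-1})$ contains the closed Riemannian $\ep$-ball about $x$ for all $x\in B(0,1)$. For $s\ge0$ define $t$ by $\sqrt t/\gamma=\rho L+z-C-s$. Outside the exceptional event of Lemma \ref{lem-time}, we have $\sqrt{\Lambda^i_t}\le\rho L+z-C$ throughout $B(0,1)$. The time $\tau$ in the proposition then exceeds $t$, so $\CC_\ep(S)\ge t$. Hence, with $C_i'$ depending on $i$, $M$ and the chart,
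\[
\liminf_{\ep\to0}\Pb\big(\sqrt{\CC_\ep(S)}\ge m_\ep+\gamma(z-s)-C_i'\big)\ge\frac1{1+Cz^5e^{2z-2i}}-C_ie^{-c_is^2}.
\]
Take $z=1$, then $i$ large, then $s$ large. The right side can thus be made arbitrarily close to $1$. Together with \eqref{tail-up}, this proves Theorem \ref{thm-tight}.

For \eqref{tail-low}, take $i=0$ and $s=C'\sqrt z$, with $C'$ so large that the second term is at most half of the first for all $z\ge1$. Then take $z=\zeta/\gamma+C''(1+\sqrt\zeta)$ with $C''$ large.
\end{proof}

We now define the points to be counted. Let
\begin{equation}\label{lbpar}
\lambda(u)=32+\rho(L-u),\qquad \bar k=1+k\wedge(L-k),\qquad F_L=B(0,1)\cap2e^{1-i-L}\mathbb Z^2 .
\end{equation}
Put $a=\lambda(0)+z$. For $x\in F_L$ write $\tau_x=\tau_{x,i}(a)$, $Y_x=Y^{x,i}_{\tau_x}$ and $V_x=Y_x-\lambda$. Thus $Y_x$ has law $P_a$ and $V_x(0)=z$. Let $K\ge4$ be a constant, and let $I_x$ be the event that
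\begin{equation}\label{good1}
V_x\ge0\text{ on }[0,L],\qquad Y_x(L+1)=0,
\end{equation}
and that for every integer $0\le k<L$,
\begin{gather}
\bar k^{1/8}-K\le V_x(k)\le z\wedge(L-k)+K\bar k,\label{good2}\\
\max_{[k,k+1]}V_x-\min_{[k,k+1]}V_x\le K\bar k^{1/16}.\label{good3}
\end{gather}

\begin{lemma}[First moment estimate]\label{lem-first}
For a suitable absolute constant $K$ and all $x\in F_L$,
\[
\Pb(I_x)\ge cz\,e^{-2L-2z}.
\]
\end{lemma}

\begin{lemma}[Second moment estimate]\label{lem-second}
Let $x,y\in F_L$ satisfy $2e^{-i-k}\le|x-y|<2e^{1-i-k}$, where $1\le k<L$. Then, with $K$ as above,
\[
\Pb(I_x\cap I_y)\le Cz^7e^{-2L-2z}\,e^{-2(L-k)}\,\bar k^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-lower}, assuming Lemmas \ref{lem-first} and \ref{lem-second}]
Let $Z=\sum_{x\in F_L}\one_{I_x}$. Then
\[
\Eb Z\ge c|F_L|\,z\,e^{-2L-2z}\ge cz\,e^{2i-2z}.
\]
If $|x-y|\ge2e^{-i}$, the events $I_x$ and $I_y$ are independent by Lemma \ref{lem-indep}. Every other pair $x\ne y$ is covered by Lemma \ref{lem-second}, and for given $x$ and $k$ there are at most $Ce^{2(L-k)}$ choices of $y$. Since $\sum_k\bar k^{-2}\le C$, we get $\Eb Z^2\le(\Eb Z)^2+Cz^6\,\Eb Z$. So
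\[
\Pb(Z\ge1)\ge\frac{(\Eb Z)^2}{\Eb Z^2}\ge\frac1{1+Cz^5e^{2z-2i}} .
\]
On $I_x$ the profile $Y_x$ vanishes on $[L+1,\infty)$. By \eqref{occ}, $X$ spends no time in the open disc $B(x,e^{-i-L-1})$ before $\tau_x$, and hence does not enter it. By Lemma \ref{lem-avg}(a) and \eqref{good3} with $k=0$, we also have $\sqrt{\Lambda^i_{\tau_x}(x)}\ge a-K-2$.
\end{proof}

Both lemmas use the following consequences of the choice of $\rho$, valid for $0\le n\le L$:
\begin{equation}\label{rho}
e^{-\rho^2n/2}\le L^{n/L}e^{-2n}\le(1+n)e^{-2n},\qquad e^{-\rho^2L/2}\ge cLe^{-2L},\qquad e^{-\rho z}\le Ce^{-2z}.
\end{equation}

\subsection{The first moment estimate}
\begin{proof}[Proof of Lemma \ref{lem-first}]
Let $J=\{V\ge0\text{ on }[0,L],\ V(L)\le1\}$, and let $J'$ be the event that $V$ satisfies \eqref{good2} and \eqref{good3} for all $k$. On $J$ we have $Y(L)\le33$, so by \eqref{laplace} the conditional probability that $Y(L+1)=0$ is at least $c$. On $J$ we also have $\int_0^LY^{-2}\le\int_0^L\lambda^{-2}\le1$. By \eqref{girs} with $\theta=L$, then \eqref{rho} and \eqref{ballot-low},
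\[
\Pb(I_x)\ge cL^{3/2}e^{-2L-2z}\,W_z(J\cap J')\ge cz\,e^{-2L-2z}\,W_z(J'\mid J).
\]

Brownian motion killed at $0$ and the three dimensional Bessel process are $h$-transforms of each other, so they have the same bridges. Hence, given $J$, the law of $V$ is a mixture of laws of $|\mathbf b+\mathbf e|$. Here $\mathbf b$ is a Brownian bridge in $\mathbb R^3$ from $0$ to $0$ of length $L$, and $\mathbf e$ is a deterministic affine path with $|\mathbf e(0)|=z$ and $|\mathbf e(L)|\le1$. Note that $|\mathbf e'|\le2$ and $|\mathbf e(k)|\le z\wedge(L-k)+1$.

The coordinates of $\mathbf b(k)$ are independent Gaussians of variance $k(L-k)/L$, which lies between $(\bar k-1)/2$ and $\bar k$. The first inequality in \eqref{good2} can fail only if $\bar k>K^8$. It then fails with probability at most $C\bar k^{3/8}\bar k^{-3/2}$, by the bound on the Gaussian density. The second inequality in \eqref{good2}, and \eqref{good3}, each fail with probability at most $C\exp(-cK^2\bar k^{1/8})$, by the Gaussian tails of $\mathbf b(k)$ and of the oscillation of $\mathbf b$ on a unit interval. Summing over $k$ gives $W_z(J'\mid J)\ge\frac12$ once $K$ is large.
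\end{proof}

\subsection{The second moment estimate}
\begin{proof}[Proof of Lemma \ref{lem-second}]
Put $n=L-k$, $k'=(k-2)^+$ and $s_k=4K\bar k^{1/16}$. For $q,h\ge0$ define an outer and an inner event,
\begin{align*}
O_q&=\{V_x\ge0\text{ on }[0,k'],\ V_x(k')\le q\},\\
H_x(h)&=\{Y(n+1)=0\text{ for some }Y\in\PP(x,i+k)\cap\BB(n,\rho,32,h)\},
\end{align*}
and define $H_y(h)$ in the same way.

Suppose that $I_x\cap I_y$ occurs, and let $q=\lceil V_x(k')\rceil$. By \eqref{good2}, $q\le Q:=C\min(n,z\bar k)$. By \eqref{good3}, $V_x(k)\ge q-s_k$. The function $Y_x(k+\cdot)$ belongs to $\PP(x,i+k)$, so \eqref{good1} shows that $H_x((q-s_k)^+)$ occurs. Similarly, \eqref{good1} and \eqref{good2} for $y$ show that $H_y((\bar k^{1/8}-K)^+)$ occurs. Thus
\begin{equation}\label{three}
I_x\cap I_y\subset\bigcup_{q\in\mathbb Z\cap[0,Q]}O_q\cap H_x\big((q-s_k)^+\big)\cap H_y\big((\bar k^{1/8}-K)^+\big).
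\end{equation}

For each $q$, the three events on the right are independent. Indeed, the discs $B(x,e^{-i-k})$ and $B(y,e^{-i-k})$ are disjoint, and $H_x$ and $H_y$ are determined by the processes $\xi$ of these (punctured) discs. If $k\le2$, the event $O_q$ is deterministic. If $k\ge3$, it is determined by the process $\xi$ of the annulus $\{e^{2-i-k}<|w-x|<e^{-i}\}$, which misses both discs because $2e+1<e^2$. So Lemma \ref{lem-indep} applies.

By \eqref{girs} with $\theta=k'$ and \eqref{ballot-up}, using $a\le CL$ and $\lambda(k')\ge n$,
\[
\Pb(O_q)\le C\sqrt{L/n}\;k^{-3/2}e^{-\rho^2k/2}\,z(1+q)^2e^{\rho(q-z)} .
\]
All the heights $h$ in \eqref{three} are at most $Cn$. Since $\Psi_{32}(0)\ge1$, Proposition \ref{prop-barrier} gives for these heights
\[
\Pb(H_x(h)),\ \Pb(H_y(h))\le Cn^{-1}e^{-\rho^2n/2}(1+h)^3e^{-\rho h}.
\]
The factors $e^{\pm\rho q}$ cancel in the product of the two bounds for $x$. By \eqref{rho} and $L\le2kn$,
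\begin{align*}
\Pb(O_q)\,\Pb\big(H_x((q-s_k)^+)\big)
&\le Cz(1+q)^5e^{2s_k}\frac{\sqrt L\,e^{-\rho^2L/2-\rho z}}{(kn)^{3/2}}
\le Cz(1+q)^5e^{2s_k}e^{-2L-2z},\\
\Pb\big(H_y((\bar k^{1/8}-K)^+)\big)&\le C\bar k\,e^{-\bar k^{1/8}}e^{-2n}.
\end{align*}
Summing over $q\le Cz\bar k$, we obtain
\[
\Pb(I_x\cap I_y)\le Cz^7e^{-2L-2z}e^{-2n}\cdot\bar k^{7}\exp\big(8K\bar k^{1/16}-\bar k^{1/8}\big).
\]
The factor after the dot is at most $C\bar k^{-2}$.
\end{proof}

\section{Local time and real time}\label{sec-time}
\begin{proof}[Proof of Lemma \ref{lem-time}]
Constants in this proof depend on $k$, $M$ and the chart. Fix $|y|\le3$ with $y\ne X_0$, and $u\in[k,k+1]$. Let $\eta$ be a smooth function, equal to $1$ on $B(0,5)$, with compact support in the chart. Define a Lipschitz function on $M$ by
\[
g_0(w)=2\eta(w)\log\big(|w-y|\vee e^{-u}\big).
\]
While $X$ is in $B(0,5)$ we have $g_0(X)=2\log|X-y|+2(R^y-u)^+$. By the formulas of It\^o and Tanaka,
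\[
g_0(X_t)-\ell^y_t(u)-\int_0^t\psi(X_s)\,ds
\]
is therefore a local martingale, where $\psi$ is the smooth function equal to $0$ on $B(0,5)$ and to $\frac12\Delta_Mg_0$ elsewhere. Green's formula gives $\int_M\psi=-2\pi$. So $\psi+\gamma^{-2}$ has mean zero, and there is a smooth $g_1$ of mean zero with $\frac12\Delta_Mg_1=\psi+\gamma^{-2}$. By elliptic regularity, $g=g_0-g_1$ and its gradient are bounded uniformly in $y$ and $u$. We obtain
\[
\ell^y_t(u)-t/\gamma^2=g(X_t)-g(X_0)-N_t ,
\]
where $N$ is a continuous martingale with $\langle N\rangle_t=\int_0^t|\nabla g|^2(X_s)\,ds\le Ct$.

It follows that for a small $c>0$ and all $t\ge1$, the convex function $\Phi(\ell)=\exp(c(\ell-t/\gamma^2)^2/t)$ satisfies $\Eb\,\Phi(\ell^y_t(u))\le C$. By Lemma \ref{lem-avg}(b),
\[
\Eb\sup_{|x|\le2}\Phi(\Lambda^k_t(x))\le C\int_{B(0,3)}\int_k^{k+1}\Eb\,\Phi(\ell^y_t(u))\,du\,dy\le C .
\]
The lemma follows from Markov's inequality and $|\sqrt\ell-\sqrt t/\gamma|\le\gamma|\ell-t/\gamma^2|/\sqrt t$.
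\end{proof}

\section{Appendix: The barrier estimate}\label{sec-barrier}
We first treat Brownian motion. Let $\cA$ be the event \eqref{barrier} with the condition for $j=n$ omitted. It depends only on the restriction of $V$ to $[0,n]$.

\begin{lemma}\label{lem-bm}
For $n\ge1$, $v\in\mathbb R$ and $h,q\ge0$,
\[
W_v\big(\cA,\ V(n)\le q\big)\le Cn^{-3/2}(1+q)^2(1+|v|)^2\,e^{-((h-v)^+)^2/4}.
\]
\end{lemma}

\begin{proof}
The reflection principle gives $W_v(\max_{[0,1]}V\ge h)\le e^{-((h-v)^+)^2/2}$, which settles the case $n=1$.

Let $n\ge2$ and condition on $V|_{[0,1]}$. Suppose that the event in the lemma occurs, and that the minimum of $V$ over $[1,n]$ is attained in $[j,j+1]$, where $1\le j<n$. Let $\omega_j$ be the oscillation of $V$ on $[j,j+1]$. Then $V(j)$ and $V(j+1)$ are at least $-f_n(j)-\omega_j$, and they exceed the minimum by at most $\omega_j$. Hence the two paths
\[
\omega_j+V(j-t)-V(j),\quad 0\le t\le j-1,\qquad\quad
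\omega_j+V(j+1+t)-V(j+1),\quad 0\le t\le n-j-1,
\]
stay nonnegative. Their final values are at most $|V(1)|+f_n(j)+2\omega_j$ and $q+f_n(j)+2\omega_j$, respectively.

For fixed $j$, given $\omega_j$, these paths are independent Brownian motions started at $\omega_j$. Apply \eqref{ballot-up} to each, and use that $\omega_j$ has finite moments. The conditional probability of the event is then at most
\[
C(1+|V(1)|)^2(1+q)^2\sum_{j=1}^{n-1}\frac{(1+f_n(j))^4}{j^{3/2}(n-j)^{3/2}}
\le C(1+|V(1)|)^2(1+q)^2n^{-3/2}.
\]
Integrate this over $\{\max_{[0,1]}V\ge h\}$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-barrier}]
Put $r=b/4$, and abbreviate
\[
\Psi(Y)=\Psi_b(Y(u)^2)=e^{2b}e^{-Y(u)^2/(2r)}.
\]

\emph{Step 1: a fixed initial value.} Let $Y$ have law $P_a$, and put $v=a-b-\rho n$. Let $\theta$ be the first level in $[n,n+1]$ at which $V\ge0$, or $n+1$ if there is none. Since $f_n(n)=0$, we have $\BB=\cA\cap\{V(\theta)\ge0\}$. On this event $V(\theta)=V(n)^+$ and $Y(\theta)\ge b-2+V(n)^+$. Apply the strong Markov property and \eqref{laplace}, using $0\le u-\theta\le2$ and $b\ge32$. On $\BB$ this gives
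\[
E_a\big[\Psi(Y)\,\big|\,Y|_{[0,\theta]}\big]
\le\exp\Big(2b-\frac{2(b-2+V(n)^+)^2}{b+8}\Big)\le e^{24-3V(n)^+}.
\]
By \eqref{girs} and $\rho\le2$,
\[
E_a[\Psi(Y);\BB]\le C\sqrt{a/b}\;e^{-\rho^2n/2-\rho v}\,W_v\big[e^{-V(n)^+};\cA\big].
\]
The last expectation equals $\int_0^\infty e^{-q}\,W_v(\cA,V(n)\le q)\,dq$, and $\sqrt{a/b}\le C\sqrt{1+n/b}\,(1+|v|)$. So Lemma \ref{lem-bm} yields
\begin{equation}\label{fixed}
E_a[\Psi(Y);\BB]\le C\sqrt{1+\frac nb}\;\frac{e^{-\rho^2n/2}}{n^{3/2}}\,(1+|v|)^3\,e^{-\rho v-((h-v)^+)^2/4}.
\end{equation}

\emph{Step 2: all times at once.} Write $Y_t=Y^{x,k}_t$ and $\tau(a)=\tau_{x,k}(a)$. Let $\sigma$ be the first time at which $X_t\notin B(x,e^{-k})$ and $Y_t\in\BB$. Both conditions are closed, so $\sigma$ is a stopping time and they hold at $\sigma$ when it is finite. Profiles increase with $t$ and $\Psi$ is decreasing. Hence the supremum in the proposition equals $\Psi(Y_\sigma)\one_{\{\sigma<\infty\}}$.

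For an integer $a\ge1$, let $\Gamma_a=\{\sigma<\infty,\ a-1\le Y_\sigma(0)<a\}$. On $\Gamma_a$ we have $\tau(a)\ge\sigma$, and so $Y_{\tau(a)}\in\BB$. Given the path of $X$ up to $\sigma$, the increment $Y_{\tau(a)}^2-Y_\sigma^2$ is a squared Bessel process of dimension $0$, started at $a^2-Y_\sigma(0)^2\le2a$. By \eqref{laplace},
\[
E_a[\Psi(Y);\BB]\ge\Eb[\Psi(Y_{\tau(a)});\Gamma_a]\ge e^{-a/(u+r)}\,\Eb[\Psi(Y_\sigma);\Gamma_a].
\]
Now $a/(u+r)\le4a/(n+b)\le8+4v/(n+b)$. Put $\rho'=\rho-4/(n+b)$, which lies in $[\frac12,2]$. Summing over $a$ and using \eqref{fixed},
\[
\Eb[\Psi(Y_\sigma);\sigma<\infty]\le C\sqrt{1+\frac nb}\;\frac{e^{-\rho^2n/2}}{n^{3/2}}
\sum_{v\in\mathbb Z-b-\rho n}(1+|v|)^3e^{-\rho'v-((h-v)^+)^2/4}.
\]
Since $1+|v|\le(1+h)(1+|v-h|)$, the sum is at most $C(1+h)^3e^{-\rho'h}$.
\end{proof}

\end{document}
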